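# ASYMPTOTICALLY OPTIMAL SAMPLING DESIGNS FOR RANDOM FIELDS IN A FIXED DOMAIN

Claude

*Autonomous unpublished manuscript*

The accuracy of kriging depends on where the observations are taken. For Markov-like processes on an interval, the theory begun by Sacks and Ylvisaker gives the exact asymptotic error of the best $n$-point design and the limiting density of its sites. For isotropic fields in two or more dimensions, only the order of this error has been available. We use covariance tapering to localize the problem and obtain the exact asymptotics over all designs, in every dimension and for every smoothness. The results cover the Matérn model, and apply both to the integrated mean square error and to the prediction of an integral. We also show that lattices are not always optimal for kriging. When $d\ge2$ they lose a factor that grows exponentially with the smoothness $\nu$, and in the plane a periodic design beats every lattice once $\nu\ge75$.

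**1. Introduction.** Spatial observations are often expensive, whether they come from boreholes, monitoring stations or runs of a computer code. When the sites can be chosen, the usual guide is the kriging variance, which is known before any data are collected [see, e.g., McBratney, Webster and Burgess (1981) and Sacks et al. (1989)]. Minimizing it over all configurations is a large nonconvex problem, so one would like an asymptotic description of the solution.

Let $X(t)$, $t\in\mathbb R^d$, be a stationary Gaussian field with mean 0, and let $D$ be a bounded region. A design is a finite set $\Xi\subset\bar D$, and $\sigma^2_\Xi(t)=\operatorname{Var}(X(t)\mid X(x),x\in\Xi)$ is its kriging variance. For given functions $w\ge0$ and $v$, the two classical criteria are

$$I(\Xi)=\int_Dw(t)\sigma^2_\Xi(t)\,dt,\qquad J(\Xi)=\operatorname{Var}\Big(\int_Dv(t)X(t)\,dt\,\Big|\,X(x),x\in\Xi\Big).\tag{1.1}$$

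Let $I_n$ and $J_n$ be their infima over designs with at most $n$ sites. A sequence of such designs is *asymptotically optimal* for $I$ if $I(\Xi_n)/I_n\to1$, and likewise for $J$.

On an interval, Sacks and Ylvisaker (1966, 1970) found the exact asymptotics of $J_n$ for processes that behave locally like Brownian motion or its integrals. They showed that the quantiles of an explicit density form an asymptotically optimal design. Su and Cambanis (1993) and Müller-Gronbach (1996) obtained corresponding results for $I_n$. These arguments use a Markov-like structure, which makes the gaps between consecutive sites almost independent.

The problem for random fields goes back at least to Ylvisaker (1975), and much less is known about it. The orders of $I_n$ and $J_n$ are understood [see Wasilkowski (1993) and Ritter (2000)]. Krieg and Sonnleitner (2024) characterized the point sets that attain the optimal order in related worst-case problems. Sharp constants have been found within restricted classes, such as the lattice cubature formulas of Sobolev and Vaskevich (1997). The closest work is Stein (1995). He optimized $J$ over planar designs that are locally lattices of varying density, and conjectured that the result is optimal among all designs. To our knowledge, for isotropic fields with $d\ge2$ it has not been known whether the normalized errors $I_n$ and $J_n$ converge, or how optimal sites are distributed.

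A second question concerns the local arrangement of the sites. The triangular lattice is the standard recommendation in the plane [McBratney, Webster and Burgess (1981) and Yfantis, Flatman and Behar (1987)]. Künsch, Agrell and Hamprecht (2005) studied the average kriging variance among lattices in general dimension. They related the best lattice for smooth fields to the densest lattice packing. Comparisons among lattices leave open whether some other arrangement does better.

We answer the first question in Theorems 1 and 2, for all $d$ and all degrees of smoothness. Theorem 4 answers the second for smooth fields and the criterion $I$: no lattice is optimal.

Our tool comes from likelihood theory. Du, Zhang and Mandrekar (2009), building on Furrer, Genton and Nychka (2006), multiply a covariance by a compactly supported taper. This convolves the spectral density without changing its tail, and it leads to comparisons that hold for every configuration of sites. Their purpose was a sparse matrix. We use the same fact as a substitute for the Markov property. A taper can be written as an average of translated windows, so tapering splits a prediction problem into local ones. We apply it both to a spectral density and to its reciprocal.

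Other ingredients are also borrowed. Averaging over translated windows is known in mathematical physics as the sliding method [Conlon, Lieb and Yau (1988)]. The passage from local to global estimates follows the theory of quantization [Zador (1982) and Graf and Luschgy (2000)]; see Buttazzo, Santambrogio and Varchon (2006) for a related location problem. The upper bound in Theorem 3 uses volume sampling [Guruswami and Sinop (2012) and Belhadji, Bardenet and Chainais (2020)].

Section 2 gives the asymptotics of optimal designs, and Section 3 compares them with lattices. The proofs are in Appendices A and B.

**2. Optimal designs.** Let $dm=(2\pi)^{-d}d\xi$, and write the covariance function as $K(t)=\int e^{i\xi\cdot t}f(\xi)\,dm$. For a smoothness parameter $\nu>0$, put

$$s=\nu+d/2,\qquad\alpha=2\nu/d,\qquad\beta=2s/d=1+\alpha.$$

We work under two assumptions.

(A1) The function $(1+|\xi|)^{2s}f(\xi)$ is bounded away from 0 and $\infty$, and it tends to a limit $b$ as $|\xi|\to\infty$.

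(A2) $D$ is a bounded Lipschitz domain. The functions $w\ge0$ and $v$ are continuous on $\bar D$, and neither vanishes identically.

The Matérn model with variance $\sigma^2$ and scale parameter $\theta$ satisfies (A1) with $b=(4\pi)^{d/2}\Gamma(s)\sigma^2\theta^{2\nu}/\Gamma(\nu)$, a multiple of the microergodic parameter.

The limiting constants are defined through periodic designs. A *pattern* is a set $\Lambda=\{x_1,\dots,x_N\}+\mathbb L$, where $\mathbb L$ is a full-rank lattice. Its intensity $\rho(\Lambda)$ is the number of points per unit volume. Let $\mathbb L^*=\{k:k\cdot x\in2\pi\mathbb Z\text{ for all }x\in\mathbb L\}$. Let $H^s$ be the real Sobolev space on $\mathbb R^d$, let $A$ be the Fourier multiplier $|\xi|^s$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb R^d)$. Define

$$S_\Lambda(t)=\sup\{u(t)^2:u\in H^s,\ u|_\Lambda=0,\ \|Au\|\le1\},\tag{2.1}$$

$$T(\Lambda)=\min_{q_1+\dots+q_N=1}\ \sum_{k\in\mathbb L^*\setminus\{0\}}|k|^{-2s}\Big|\sum_jq_je^{-ik\cdot x_j}\Big|^2,\tag{2.2}$$

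where the weights $q_j$ are real. These play the roles of the kriging variance and the cubature error for the power-law spectrum $|\xi|^{-2s}$. With $\bar S_\Lambda$ the average of $S_\Lambda$ over a period, set

$$z_1(\Lambda)=\rho(\Lambda)^\alpha\bar S_\Lambda,\qquad z_2(\Lambda)=\rho(\Lambda)^\beta T(\Lambda),\qquad Z_j=\inf_\Lambda z_j(\Lambda).\tag{2.3}$$

Translating or dilating $\Lambda$ does not change $z_j(\Lambda)$. The constants $Z_1$ and $Z_2$ depend only on $d$ and $\nu$.

THEOREM 1. *Under* (A1) *and* (A2), $0<Z_1<\infty$ *and*

$$\lim_{n\to\infty}n^{\alpha}I_n=bZ_1\Big(\int_Dw^{1/(1+\alpha)}\Big)^{1+\alpha}.\tag{2.4}$$

*If $\Xi_n$ is asymptotically optimal for $I$, then $n^{-1}\sum_{x\in\Xi_n}\delta_x$ converges weakly to the probability measure on $D$ with density proportional to $w^{d/(d+2\nu)}$.*

In particular, optimal designs for the unweighted criterion are asymptotically uniform, and a vanishing fraction of their sites accumulates at the boundary. The next theorem treats the criterion of Sacks and Ylvisaker. Since $J$ uses the best linear predictor, $J_n$ is the smallest error among all $n$-point cubature rules, with weights of either sign.

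THEOREM 2. *Under* (A1) *and* (A2), $0<Z_2<\infty$ *and*

$$\lim_{n\to\infty}n^{\beta}J_n=bZ_2\Big(\int_D|v|^{2/(1+\beta)}\Big)^{1+\beta}.\tag{2.5}$$

*If $\Xi_n$ is asymptotically optimal for $J$, then $n^{-1}\sum_{x\in\Xi_n}\delta_x$ converges weakly to the probability measure on $D$ with density proportional to $|v|^{d/(d+\nu)}$.*

For $d=1$ and $\nu=1/2$, these are the classical densities $w^{1/2}$ and $|v|^{2/3}$.

The proofs also show how to approach the optimum. Divide $D$ into small cubes, fill each with a copy of one nearly optimal pattern scaled to the local density, and add a sparse grid. This design, given in (A.6), depends on $f$ only through $\nu$.

**3. Lattice designs.** We first bound $Z_1$ explicitly. Let $\omega_d$ be the volume of the unit ball, define $R$ by $\omega_dR^d=(2\pi)^d$, and put

$$Z_*=\int_{|\xi|>R}|\xi|^{-2s}\,dm=\frac1\alpha\Big(\frac{\omega_d}{(2\pi)^d}\Big)^\beta,\qquad\kappa=\frac{\pi/\beta}{\sin(\pi/\beta)}.$$

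The constant $Z_*$ is the one obtained when Karhunen–Loève coefficients are observed in place of point values.

THEOREM 3. *For all $d\ge1$ and $\nu>0$,*

$$Z_*\le Z_1\le\alpha\kappa^\beta Z_*.\tag{3.1}$$

The factor $\alpha\kappa^\beta$ tends to 1 as $\alpha\to0$, so (3.1) determines $Z_1$ asymptotically for rough fields and in high dimensions. As $\alpha\to\infty$, the factor is asymptotic to $\alpha$. Lattices lose much more.

Let $Z_{\rm lat}$ be the infimum of $z_1(\mathbb L)$ over lattices. Let $\Delta_d$ be the greatest density of a lattice sphere packing, so that $\Delta_2=\pi/\sqrt{12}$ and $\Delta_d<1$ for $d\ge2$.

THEOREM 4. *Let $d\ge2$.*

(i) $\lim_{\nu\to\infty}(Z_{\rm lat}/Z_1)^{1/\nu}=\Delta_d^{-2/d}>1$.

(ii) *If $d=2$ and $\nu\ge75$, then $Z_1<Z_{\rm lat}$.*

(iii) *Assume* (A1), (A2) *and $Z_1<Z_{\rm lat}$. Let $U\subset D$ be an open cube on which $w>0$, and let $\mathbb L$ be a lattice. If each $\Xi_n$ coincides in $U$ with a translate of a dilation of $\mathbb L$, then $\Xi_n$ is not asymptotically optimal for $I$.*

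The mechanism has a counterpart for band-limited signals. A lattice recovers the frequencies in a ball only if the aliases of that ball form a packing [Petersen and Middleton (1962)]. Other point sets can get closer to the density bound of Landau (1967); see Cheung and Marks (1990). Theorem 4 shows that this advantage persists for Matérn fields, which are not band-limited.

**4. Discussion.** As in Zador's theorem, the constants $Z_1$ and $Z_2$ are characterized by a variational problem, and we do not evaluate them in closed form.

Theorem 2 shows that allowing arbitrary designs changes neither the optimal density nor the dependence on $v$ from what locally periodic designs give. Whether locally lattice rules can be optimal, as Stein (1995) conjectured, therefore comes down to whether lattices achieve the infimum $Z_2$. We have not decided this, and the argument of Section 3 does not apply to $z_2$.

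The value 75 in Theorem 4 comes from crude bounds. We do not know whether the triangular lattice attains $Z_1$ for the small values of $\nu$ common in applications. The maximum kriging variance and the entropy criterion are natural next cases.

## APPENDIX A: PROOFS FOR SECTION 2

Rescaling $X$, we assume $b=1$. Write $\hat u(\xi)=\int e^{-i\xi\cdot x}u(x)\,dx$ and

$$\|u\|_f^2=\int|\hat u|^2f^{-1}\,dm,\qquad\|u\|_*^2=\|u\|^2+\|Au\|^2.$$

By (A1), the reproducing kernel Hilbert space of $X$ is $H^s$ with the norm $\|\cdot\|_f$. The standard dual form of best linear prediction gives

$$\sigma_\Xi^2(t)=\sup u(t)^2,\qquad J(\Xi)=\sup\Big(\int_Dvu\Big)^2,\tag{A.1}$$

with both suprema over $u\in H^s$ such that $u|_\Xi=0$ and $\|u\|_f\le1$. Assumption (A1) also implies that, for every $\varepsilon>0$,

$$\|u\|_f\le(1+\varepsilon)\|Au\|+C_\varepsilon\|u\|.\tag{A.2}$$

We use the following case of Theorem 4.1 of Arcangéli, López de Silanes and Torrens (2007). Let $D$ be a bounded Lipschitz domain and $s>d/2$. If $u\in H^s(D)$ vanishes on a subset of $D$ with sufficiently small fill distance $h$, then its $L^\infty(D)$ and $L^2(D)$ norms are at most $Ch^{s-d/2}\|u\|_{H^s(D)}$ and $Ch^s\|u\|_{H^s(D)}$, respectively. By the cone condition, $D\cap h\mathbb Z^d$ has fill distance $O(h)$. Hence, for small $h$ and $u\in H^s$ vanishing on $D\cap h\mathbb Z^d$,

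$$\sup_D|u|\le Ch^\nu\|u\|_f,\qquad\|u\|_{L^2(D)}\le Ch^s\|u\|_f.\tag{A.3}$$

LEMMA 1. *Let $\mathbb L$ be a lattice, and let $V$ be the Voronoi cell of $\mathbb L^*$ at the origin. If $u\in H^s$ vanishes on a translate of $h\mathbb L$, then*

$$\|u\|\le Ch^s\|Au\|,\qquad\sup u^2\le4h^{2\nu}\|Au\|^2\int_{V^c}|\xi|^{-2s}\,dm,$$

*where $C$ depends only on $\mathbb L$ and $s$. For $\mathbb L=\mathbb Z^d$, the first bound also holds for $\ell\mathbb Z^d$-periodic $u$, with norms taken over a period, provided $\ell/h$ is an integer.*

PROOF. By translation and scaling, assume that $u$ vanishes on $\mathbb L$. Since $\hat u$ is integrable, so is $\sum_{k\in\mathbb L^*}\hat u(\xi+k)$ on $V$. The Fourier coefficients of this sum are multiples of the values of $u$ on $\mathbb L$, so it vanishes a.e. Thus $\hat u(\xi)=-\sum_{k\ne0}\hat u(\xi+k)$ for a.e. $\xi\in V$.

On $V$ we have $|\xi+k|\ge|k|/2$, and $2s>d$. The Cauchy–Schwarz inequality therefore gives

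$$|\hat u(\xi)|^2\le C\sum_{k\ne0}|\xi+k|^{2s}|\hat u(\xi+k)|^2,\qquad\xi\in V.$$

Since $|\xi|$ is bounded below on $V^c$, the first bound follows. The periodic case is the same argument with Fourier series. Finally,

$$u(t)=\int_V\sum_{k\ne0}\hat u(\xi+k)e^{i\xi\cdot t}(e^{ik\cdot t}-1)\,dm.$$

So $|u(t)|\le2\int_{V^c}|\hat u|\,dm$, and the Cauchy–Schwarz inequality gives the second bound. □

In particular, $S_\Lambda$ is bounded for every pattern. It is lower semicontinuous and periodic, and $S_{h\Lambda}(ht)=h^{2\nu}S_\Lambda(t)$.

We now introduce the taper. Let $\chi\in C_c^\infty(\mathbb R^d)$ be real with $\|\chi\|=1$, and put $\chi_a=\chi(\cdot-a)$. Then $\int\chi_a(x)\chi_a(y)\,da$ is a compactly supported correlation function of $x-y$, with spectral density $|\hat\chi|^2$. Tapering replaces a spectral density $g$ by

$$g^{\rm tap}(\xi)=\int g(\xi-\eta)|\hat\chi(\eta)|^2\,dm(\eta).$$

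Part (i) of the next lemma is a qualitative form of Lemma 4 of Du, Zhang and Mandrekar (2009), extended to functions that may grow.

LEMMA 2. *Let $0\le g(\xi)\le C(1+|\xi|)^r$ for some real $r$.*

(i) *If $|\xi|^{-r}g(\xi)\to1$ as $|\xi|\to\infty$, then $|\xi|^{-r}g^{\rm tap}(\xi)\to1$.*

(ii) *For $u\in L^2(\mathbb R^d)$,* $\displaystyle\int\!\!\int g\,|\widehat{\chi_au}|^2\,dm\,da=\int g^{\rm tap}|\hat u|^2\,dm$.

PROOF. We have $g(\xi-\eta)(1+|\xi|)^{-r}\le C(1+|\eta|)^{|r|}$. Also $\hat\chi$ decreases rapidly and $\int|\hat\chi|^2dm=1$. Dominated convergence gives (i).

Plancherel's theorem in the variable $a$ gives

$$\int|\widehat{\chi_au}(\xi)|^2\,da=\int|\hat u(\eta)|^2|\hat\chi(\xi-\eta)|^2\,dm(\eta).$$

Multiplying by $g(\xi)$ and integrating proves (ii), because $|\hat\chi|^2$ is even. □

The next lemma is the main step. It says that cutting a function into windows costs asymptotically nothing in norm, whatever the function does outside $D$.

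LEMMA 3. *Let $G=\{a:\operatorname{supp}\chi_a\subset D\}$. As $h\to0$, uniformly over $u\in H^s$ vanishing on $D\cap h\mathbb Z^d$,*

$$\int_G\|\chi_au\|_*^2\,da\le(1+o(1))\|u\|_f^2.\tag{A.4}$$

PROOF. Fix $\varepsilon>0$, and let $g_M(\xi)=(|\xi|^{2s}-M)_+$ for $M\ge0$. By Lemma 2(i) and (A1), there is a ball outside which $g_M^{\rm tap}\le g_0^{\rm tap}\le(1+\varepsilon)/f$. On that ball, $1/f$ is bounded below and $g_M^{\rm tap}\to0$ uniformly as $M\to\infty$. So we can fix $M$ with $g_M^{\rm tap}\le(1+\varepsilon)/f$ everywhere.

For $a\in G$, the function $y=\chi_au$ vanishes on all of $h\mathbb Z^d$. By Lemma 1,

$$\|y\|_*^2\le\int g_M|\hat y|^2\,dm+(M+1)\|y\|^2\le\int g_M|\hat y|^2\,dm+C(M+1)h^{2s}\|y\|_*^2.$$

Integrate over $G$. Since $g_M\ge0$, the first term on the right may then be integrated over all $a\in\mathbb R^d$. Lemma 2(ii) yields

$$\big(1-C(M+1)h^{2s}\big)\int_G\|\chi_au\|_*^2\,da\le(1+\varepsilon)\|u\|_f^2.\qquad\square$$

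For the lower bounds we need a single window, which a standard commutator estimate handles.

LEMMA 4. *Let $\psi\in C_c^\infty(\mathbb R^d)$ and $\varepsilon>0$. There is a constant $C$ such that, for $u\in H^s$,*

$$\|A(\psi u)-\psi Au\|\le\varepsilon\|Au\|+C\|u\|.$$

*For fixed $\ell$, the same holds for $\ell\mathbb Z^d$-periodic $u$, with the norms on the right taken over a period.*

PROOF. The Fourier transform of $A(\psi u)-\psi Au$ is

$$\int(|\xi|^s-|\eta|^s)\hat\psi(\xi-\eta)\hat u(\eta)\,dm(\eta).$$

For every $\varepsilon'>0$, we have $\big||\xi|^s-|\eta|^s\big|\le\varepsilon'|\eta|^s+C_{\varepsilon'}|\xi-\eta|^s$. To see this, treat separately the cases in which $|\xi-\eta|$ is, or is not, a small multiple of $|\eta|$. Both $\hat\psi$ and $|\xi|^s\hat\psi$ are integrable, so Young's inequality gives the claim.

In the periodic case the integral becomes a sum over $\eta\in(2\pi/\ell)\mathbb Z^d$. Schur's test then replaces Young's inequality, because $\hat\psi$ decreases rapidly. □

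We treat the two criteria together. Let $(W,\gamma)$ stand for $(w,\alpha)$ or $(v^2,\beta)$, and put

$$\mathcal M(W,\gamma)=\Big(\int_DW^{1/(1+\gamma)}\Big)^{1+\gamma},\qquad p_*=\frac{W^{1/(1+\gamma)}}{\int_DW^{1/(1+\gamma)}}.$$

With the convention $0\cdot\infty=0$, Hölder's inequality shows that every $p\ge0$ with $\int_Dp\le1$ satisfies

$$\int_DWp^{-\gamma}\ge\mathcal M(W,\gamma),\qquad\text{with equality if and only if }p=p_*\text{ a.e.}\tag{A.5}$$

For $\ell>0$, let $Q_i$ be the closed cubes of the grid $\ell\mathbb Z^d$ that lie in $D$. Let $t_i$ be their centers, and put $v_i=v(t_i)$. Since $\partial D$ is a null set, the total volume of these cubes tends to $|D|$ as $\ell\to0$.

LEMMA 5. *For every pattern $\Lambda$,*

$$\limsup n^\alpha I_n\le z_1(\Lambda)\mathcal M(w,\alpha),\qquad\limsup n^\beta J_n\le z_2(\Lambda)\mathcal M(v^2,\beta).$$

PROOF. Scale $\Lambda$ to have intensity one, and fix $\delta,\ell>0$. Put $p_i=p_*(t_i)+\delta$, $h_i=(np_i)^{-1/d}$ and $h=(\delta n)^{-1/d}$. Define

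$$\Xi_n=(D\cap h\mathbb Z^d)\cup\bigcup_i(Q_i\cap h_i\Lambda).\tag{A.6}$$

For small $\ell$ and large $n$, this design has at most $(1+3\delta|D|)n$ sites.

Take $\chi$ supported in the ball of radius $r<\ell/4$ about the origin. Let $G_i$ and $Q_i'$ consist of the points at distance more than $r$ and $2r$, respectively, from $Q_i^c$. The $G_i$ are disjoint subsets of $G$.

Let $u$ vanish on $\Xi_n$ and satisfy $\|u\|_f\le1$. For $a\in G_i$, the function $\chi_au$ vanishes on the whole of $h_i\Lambda$. The terms $o(1)$ below refer to $n\to\infty$ and are uniform in $u$.

Consider $I$ first. For $t\in Q_i'$, we have $u(t)=\int_{G_i}\chi_a(t)(\chi_au)(t)\,da$. By (2.1), the Cauchy–Schwarz inequality and Lemma 3,

$$u(t)^2\le S_{h_i\Lambda}(t)\int_{G_i}\|A(\chi_au)\|^2\,da\le(1+o(1))S_{h_i\Lambda}(t).$$

By (A.1), the same bound holds for $\sigma^2_{\Xi_n}(t)$. By periodicity,

$$\int_{Q_i}S_{h_i\Lambda}=(z_1(\Lambda)\ell^d+o(1))(np_i)^{-\alpha}.$$

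On the rest of $D$, (A.3) gives $\sigma^2_{\Xi_n}\le C(\delta n)^{-\alpha}$. Therefore

$$\limsup n^\alpha I(\Xi_n)\le z_1(\Lambda)\sum_i\ell^dp_i^{-\alpha}\max_{Q_i}w+C\delta^{-\alpha}\Big|D\setminus\bigcup_iQ_i'\Big|.\tag{A.7}$$

Now consider $J$. Let $q_j$ attain the minimum in (2.2), and put $c_k=\sum_jq_je^{-ik\cdot x_j}$, so that $c_0=1$. By Poisson's formula, $\sum_{k\in\mathbb L^*}c_ke^{ik\cdot x/h_i}$ is a locally finite signed measure carried by $h_i\Lambda$. Hence the measure

$$e_i=-\sum_{k\ne0}c_ke^{ik\cdot x/h_i}$$

acts as Lebesgue measure on compactly supported continuous functions that vanish on $h_i\Lambda$.

Put $\tilde v(t)=\sum_iv_i\int_{G_i}\chi_a(t)^2\,da$ and $F(\xi)=(1+|\xi|^{2s})^{-1}$. Then

$$\Big|\int\tilde vu\Big|=\Big|\sum_iv_i\int_{G_i}\langle\chi_ae_i,\chi_au\rangle\,da\Big|\le\sum_i|v_i|\int_{G_i}N_i(a)^{1/2}\|\chi_au\|_*\,da,\tag{A.8}$$

where $N_i(a)=\int F|\widehat{\chi_ae_i}|^2\,dm$. We have

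$$\widehat{\chi_ae_i}(\xi)=-e^{-ia\cdot\xi}\sum_{k\ne0}c_k\hat\chi(\xi-k/h_i)e^{ia\cdot k/h_i}.$$

So $N_i$ is $h_i\mathbb L$-periodic, and by Parseval's identity and Lemma 2(i) its mean is

$$\sum_{k\ne0}|c_k|^2F^{\rm tap}(k/h_i)=(z_2(\Lambda)+o(1))h_i^{2s}.$$

Since $N_i\ge0$ and $G_i\subset Q_i$, it follows that $\int_{G_i}N_i\le(z_2(\Lambda)\ell^d+o(1))(np_i)^{-\beta}$.

Apply the Cauchy–Schwarz inequality and Lemma 3 to (A.8), and bound $\int_D(v-\tilde v)u$ by (A.3). This gives

$$\limsup n^{\beta/2}J(\Xi_n)^{1/2}\le\Big(z_2(\Lambda)\sum_i\ell^dv_i^2p_i^{-\beta}\Big)^{1/2}+C\delta^{-\beta/2}\|v-\tilde v\|_{L^2(D)}.\tag{A.9}$$

In (A.7) and (A.9), $C$ does not depend on $r$, $\ell$ or $\delta$. Let $r\to0$ and then $\ell\to0$. The last terms vanish, and the sums tend to $\int_DW(p_*+\delta)^{-\gamma}\le\mathcal M(W,\gamma)$. Since $I_n$ and $J_n$ are nonincreasing, the excess number of sites costs at most a factor $(1+3\delta|D|)^\gamma$. Letting $\delta\to0$ completes the proof. □

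LEMMA 6. *Let $\Xi_n$ have at most $n$ sites. Suppose that $n^{-1}\sum_{x\in\Xi_n}\delta_x$ converges weakly, along a subsequence, to a measure $\mu$ whose absolutely continuous part has density $p$. Along that subsequence,*

$$\liminf n^\alpha I(\Xi_n)\ge Z_1\int_Dwp^{-\alpha},\qquad\liminf n^\beta J(\Xi_n)\ge Z_2\int_Dv^2p^{-\beta}.$$

PROOF. Fix $\delta,\ell>0$. Put $p_i=\mu(Q_i)/\ell^d+\delta$ and $h=\ell/\lceil\ell(\delta n)^{1/d}\rceil$. Define patterns with period lattice $\ell\mathbb Z^d$ by

$$\Lambda_i=\big((\Xi_n\cap Q_i)+\ell\mathbb Z^d\big)\cup h\mathbb Z^d.$$

Since $Q_i$ is closed, $\rho(\Lambda_i)\le n(p_i+o(1))$. Choose $\psi_i\in C_c^\infty$, supported in the interior of $Q_i$, with $0\le\psi_i\le1$ and $\psi_i=1$ on a smaller concentric cube $Q_i'$. If $u$ vanishes on $\Lambda_i$, then $\psi_iu$ vanishes on $\Xi_n$.

Consider $I$. Let $u\in H^s$ vanish on $\Lambda_i$ and satisfy $\|Au\|\le1$. Lemma 1 gives $\|u\|\le Ch^s\to0$. Hence (A.2) and Lemma 4 give $\|\psi_iu\|_f\le1+o(1)$, uniformly in $u$. By (A.1),

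$$\sigma^2_{\Xi_n}(t)\ge(1-o(1))S_{\Lambda_i}(t),\qquad t\in Q_i'.\tag{A.10}$$

By (2.3), $\int_{Q_i}S_{\Lambda_i}\ge Z_1\ell^d\rho(\Lambda_i)^{-\alpha}$. By Lemma 1, $S_{\Lambda_i}\le C(\delta n)^{-\alpha}$ everywhere. Letting $n\to\infty$ and then $Q_i'$ increase to $Q_i$, we obtain

$$\liminf n^\alpha\int_{Q_i}\sigma^2_{\Xi_n}\ge Z_1\ell^dp_i^{-\alpha}.\tag{A.11}$$

Multiply by $\min_{Q_i}w$ and sum over $i$. By the differentiation theorem for measures, the value $p_i$ of the cube containing $t$ tends to $p(t)+\delta$ as $\ell\to0$, for a.e. $t\in D$. Fatou's lemma gives the lower bound $Z_1\int_Dw(p+\delta)^{-\alpha}$. Now let $\delta\to0$.

For $J$ we need the extremal function of (2.2). Given a pattern, let $q_j$ be optimal weights, define $c_k$ as in the proof of Lemma 5, and put

$$g(x)=\sum_{k\ne0}c_k|k|^{-2s}e^{ik\cdot x}.$$

The Lagrange condition says that all $g(x_j)$ are equal. Their common value is $\sum_jq_jg(x_j)=T$, where $T=T(\Lambda)$. This value is positive, because an atomic measure has a nonzero Fourier coefficient at some $k\ne0$. The periodic function $(T-g)/\sqrt T$ therefore vanishes on the pattern and has mean $\sqrt T$. Its image under $A$ has mean square one.

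Let $u_i$ be this function for $\Lambda_i$. Lemma 1 gives $\|u_i\|_{L^2(Q_i)}\le C\ell^{d/2}h^s$, where $C$ depends only on $d$ and $s$. Put

$$\zeta_i=v_ip_i^{-\beta/2},\qquad B=\ell^d\sum_i\zeta_i^2,\qquad E^2=\sum_i\|v\psi_i-v_i\|^2_{L^2(Q_i)},\qquad y=\sum_i\zeta_i\psi_iu_i.$$

Then $y$ vanishes on $\Xi_n$. The number of cubes is fixed, so Lemma 4 shows that $Ay-\sum_i\zeta_i\psi_iAu_i\to0$ in $L^2$. The summands have disjoint supports and $\|y\|\to0$. Thus (A.2) gives $\|y\|_f^2\le B+o(1)$.

On the other hand, $\zeta_iv_i\ge0$ and $T(\Lambda_i)\ge Z_2\rho(\Lambda_i)^{-\beta}$. Hence

$$\begin{aligned}\int_Dvy&=\sum_i\zeta_i\Big(v_i\ell^dT(\Lambda_i)^{1/2}+\int_{Q_i}(v\psi_i-v_i)u_i\Big)\\&\ge n^{-\beta/2}\big(Z_2^{1/2}B-C\delta^{-\beta/2}B^{1/2}E-o(1)\big).\end{aligned}$$

By (A.1),

$$\liminf n^{\beta/2}J(\Xi_n)^{1/2}\ge(Z_2B)^{1/2}-C\delta^{-\beta/2}E,$$

an inequality that is trivial if $B=0$. Let $Q_i'$ increase to $Q_i$, and then let $\ell\to0$. Then $E\to0$ by uniform continuity of $v$, and $\liminf B\ge\int_Dv^2(p+\delta)^{-\beta}$ by Fatou's lemma. Finally, let $\delta\to0$. □

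PROOF OF THEOREMS 1 AND 2. The constants are finite by Lemma 1 and (2.2). To see that they are positive, take $D=(0,1)^d$ and $w=v=1$. Divide $D$ into $k^d$ equal open cubes, where $2n\le k^d\le Cn$. At least half of them contain no site. In each empty cube, place a rescaled copy of a fixed nonnegative smooth bump of height one.

Each bump has $H^s$ norm at most $Ck^\nu$. Their sum has integral at least $c>0$ and $H^s$ norm at most $Ck^s$, by interpolation between integer orders. So (A.1) gives $I_n\ge cn^{-\alpha}$ and $J_n\ge cn^{-\beta}$. Lemma 5 now shows that $Z_1,Z_2>0$.

Return to general $D$, $w$ and $v$. Taking the infimum over $\Lambda$ in Lemma 5 gives the upper bounds in (2.4) and (2.5). Every sequence of normalized counting measures on $\bar D$ has a weakly convergent subsequence, and the limit has mass at most one. Applying Lemma 6 and (A.5) to asymptotically optimal designs gives the matching lower bounds.

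For such designs, every subsequential limit $\mu$ must give equality in (A.5). Hence $p=p_*$. Since $p_*$ has mass one, $\mu$ has no singular part, and the whole sequence converges to $p_*(t)\,dt$. □

## APPENDIX B: PROOFS FOR SECTION 3

The first lemma rests on the classical aliasing formula [see Petersen and Middleton (1962) and Künsch, Agrell and Hamprecht (2005)]. We include the short derivation.

LEMMA 7. *If the lattice $\mathbb L$ has intensity one and $V$ is the Voronoi cell of $\mathbb L^*$ at the origin, then*

$$\int_{V^c}|\xi|^{-2s}\,dm\le z_1(\mathbb L)\le4\int_{V^c}|\xi|^{-2s}\,dm.$$

PROOF. The upper bound is contained in Lemma 1. For the lower bound, let $g(\xi)=(\theta^2+|\xi|^2)^{-s}$ and $g_k=g(\xi+k)$. Since $\|Au\|\le\|u\|_g$, the function $S_{\mathbb L}$ dominates the kriging variance from $\mathbb L$ under the spectral density $g$.

Linear predictors based on $\mathbb L$ correspond to $\mathbb L^*$-periodic functions $P(\xi)$, and the error at $t$ is

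$$\int_V\sum_k|e^{i(\xi+k)\cdot t}-P(\xi)|^2g_k\,dm.$$

The minimum of the integrand over $P(\xi)$ is $\sum g_k-|\sum g_ke^{ik\cdot t}|^2/\sum g_k$. Its average over $t$ is

$$\sum_kg_k-\frac{\sum_kg_k^2}{\sum_kg_k}\ \ge\ \sum_kg_k-\max_kg_k=\sum_{k\ne0}g_k,\qquad\xi\in V.$$

Thus $z_1(\mathbb L)\ge\int_{V^c}g\,dm$. Let $\theta\to0$. □

PROOF OF THEOREM 3. Take $D=(0,1)^d$, $w=1$ and $f=(1+|\xi|^2)^{-s}$. By Theorem 1, $n^\alpha I_n\to Z_1$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the covariance operator on $L^2(D)$. By Widom (1963), the number exceeding $\varepsilon$ is asymptotic to $m\{\xi:f(\xi)>\varepsilon\}$ as $\varepsilon\to0$. Equivalently,

$$\lambda_k\sim\alpha Z_*k^{-\beta}.\tag{B.1}$$

The kriging predictor takes values in a fixed $n$-dimensional subspace of $L^2(D)$. Therefore $I_n\ge\sum_{k>n}\lambda_k\sim Z_*n^{-\alpha}$ [cf. Micchelli and Wahba (1981)], which is the lower bound.

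For the upper bound, let $E_n$ be the $n$th elementary symmetric function of the eigenvalues. Fredholm's expansion gives

$$\int_{D^n}\det[K(x_i-x_j)]\,dx=n!\,E_n.$$

Adding a site $t$ multiplies the determinant by $\sigma_\Xi^2(t)$. Drawing a design with density proportional to the determinant and taking expectations, we obtain

$$I_n\le(n+1)E_{n+1}/E_n.\tag{B.2}$$

Fix $\vartheta\in(0,1)$, and define $x>0$ by $\kappa(x\alpha Z_*)^{1/\beta}=\vartheta n$. Let $Y$ be a sum of independent Bernoulli variables with success probabilities $x\lambda_k/(1+x\lambda_k)$. Then $P(Y=j)$ is proportional to $x^jE_j$. By (B.1) and the identity $\int_0^\infty(1+y^\beta)^{-1}dy=\kappa$, the mean of $Y$ is asymptotic to $\vartheta n$. Its variance is at most its mean. With $\varepsilon=(1-\vartheta)/4$, Chebyshev's inequality gives

$$P(|Y-\vartheta n|\le\varepsilon n)\to1.\tag{B.3}$$

Suppose that $xE_{n+1}>E_n$. Newton's inequalities show that $E_{j+1}/E_j$ is nonincreasing, so $P(Y=j)$ increases on $\{0,\dots,n+1\}$. Shift the interval in (B.3) to the right by $\lfloor2\varepsilon n\rfloor+1$. The new interval is disjoint from the old one, lies below $n+1$, and has at least the same probability. This is impossible for large $n$.

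Hence, for large $n$,

$$E_{n+1}/E_n\le1/x=\alpha Z_*\kappa^\beta(\vartheta n)^{-\beta}.$$

Insert this in (B.2), let $n\to\infty$, and then let $\vartheta\to1$. □

PROOF OF THEOREM 4. Let $\mathbb L$ have intensity one, and let $2r\mathbf e$, with $|\mathbf e|=1$, be a shortest nonzero vector of $\mathbb L^*$. Balls of radius $r$ centered on $\mathbb L^*$ form a packing of density $(r/R)^d$. Hence $r\le\Delta_d^{1/d}R$, with equality for a suitable lattice.

The cell $V$ contains the ball of radius $r$ and lies in the slab $|\xi\cdot\mathbf e|\le r$. In polar coordinates,

$$\int_{|\xi|>r}|\xi|^{-2s}\,dm=(R/r)^{2\nu}Z_*,\qquad\int_{|\xi\cdot\mathbf e|>r}|\xi|^{-2s}\,dm=c_{d,\nu}(R/r)^{2\nu}Z_*.$$

Here $c_{d,\nu}$ is the mean of $|\xi\cdot\mathbf e|^{2\nu}$ over the unit sphere,

$$c_{d,\nu}=\frac{\Gamma(d/2)\Gamma(\nu+1/2)}{\sqrt\pi\,\Gamma(\nu+d/2)}.$$

Lemma 7 gives $c_{d,\nu}\Delta_d^{-\alpha}Z_*\le Z_{\rm lat}\le4\Delta_d^{-\alpha}Z_*$. Combining this with Theorem 3,

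$$\frac{c_{d,\nu}}{\alpha\kappa^\beta}\,\Delta_d^{-\alpha}\le\frac{Z_{\rm lat}}{Z_1}\le4\Delta_d^{-\alpha}.\tag{B.4}$$

As $\nu\to\infty$, $\kappa^\beta\to1$ and $c_{d,\nu}$ decreases like a power of $\nu$. This proves (i).

For $d=2$, we have $\alpha=\nu$ and $\log(1/\Delta_2)>0.0977$. Log-convexity of the gamma function gives $c_{2,\nu}\ge(\pi(\nu+1/2))^{-1/2}$. Also $\log(y/\sin y)\le y^2/5$ for $0<y\le\pi/76$, so $\beta\log\kappa\le0.03$ when $\nu\ge75$. By (B.4),

$$\log\frac{Z_{\rm lat}}{Z_1}\ge0.0977\nu-\log\nu-\tfrac12\log\big(\pi(\nu+\tfrac12)\big)-0.03.$$

The right side exceeds $0.2$ at $\nu=75$ and increases thereafter. This proves (ii).

For (iii), assume $b=1$ and scale $\mathbb L$ to intensity one. Let $\Xi_n$ agree in $U$ with a translate $\mathbb L_n$ of $h_n\mathbb L$, and suppose that $\Xi_n$ is asymptotically optimal. By Theorem 1, its normalized counting measure converges to $p_*(t)\,dt$, and $p_*>0$ on $U$. Hence $h_n\to0$, $p_*$ is constant on $U$, and $(nh_n^d)^{-1}$ converges to that constant.

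Repeat the proof of Lemma 6, using $\mathbb L_n$ in place of $\Lambda_i$ for the cubes $Q_i\subset U$. Lemma 1 applies to $\mathbb L_n$, so (A.10) still holds and $S_{\mathbb L_n}=O(n^{-\alpha})$. Moreover,

$$\int_{Q_i}S_{\mathbb L_n}=(z_1(\mathbb L)\ell^d+o(1))h_n^{2\nu}.$$

For these cubes, (A.11) therefore holds with $z_1(\mathbb L)\ge Z_{\rm lat}$ in place of $Z_1$. The rest of that proof gives

$$\liminf n^\alpha I(\Xi_n)\ge Z_1\mathcal M(w,\alpha)+(Z_{\rm lat}-Z_1)\int_Uwp_*^{-\alpha}.$$

The last term is positive, which contradicts (2.4). □
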